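\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[marginratio=1:1,totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
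\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{structure}{Structure of the article}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Teichm\"uller spaces of wandering domains]{A classification of the Teichm\"uller spaces of wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which spaces occur as the Teichm\"uller space of a wandering domain of an entire function, including the part supported on the closure of the singular grand orbits. In particular, the Riemann surfaces that arise from discrete grand orbit relations are precisely the plane domains with infinite complement. This sharpens a theorem of Fagella, Ferreira and Pardo-Sim\'on. We also construct an entire function with a wandering domain and no invariant line field anywhere in the plane.
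\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function with Fatou set $F(f)$ and Julia set $J(f)$. A component $U$ of $F(f)$ is a \emph{wandering domain} if the components $U_n\supset f^n(U)$, $n\geq0$, are pairwise distinct. Sullivan \cite{Sul85} excluded such components for rational maps by showing that they would produce too many quasiconformal deformations. Entire functions can have wandering domains, and their deformations are recorded by the Teichm\"uller space $\T(\C,f)$ of McMullen and Sullivan \cite{MS98}, which Fagella and Henriksen \cite{FH09} adapted to the transcendental setting.

To describe this space we need some notation. Two points lie in the same \emph{grand orbit} if their forward orbits meet, and $\GO(A)$ is the union of the grand orbits that meet a set $A$. With $S(f)$ the set of singular values and $\Per(f)$ the set of periodic points, put
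\[
\hat J(f):=\overline{\GO(S(f)\cup\Per(f))},\qquad \hat F(f):=\C\setminus\hat J(f).
\]
Then $\T(\C,f)$ is a product. There is one factor $\T(\hat V,f)$ for each grand orbit $\hat V$ of components of $\hat F(f)$, and a further factor formed by the invariant Beltrami coefficients on $\hat J(f)$. For a wandering domain $U$ we set
\[
\cU:=\bigcup_{k,n\geq0}f^{-k}(U_n),
\]
and we write $\T(U,f)$ for the part of this product that is supported on $\cU$; see \S\ref{ssec:teich}.

Fagella and Henriksen \cite{FH09} computed several examples, some of them rigid, and asked whether the dimension can be finite when grand orbits are discrete. Evdoridou, Fagella, Geyer and Pardo-Sim\'on \cite{EFGP24} showed that discreteness can vary between the components of $\hat F(f)\cap U$. Fagella, Ferreira and Pardo-Sim\'on \cite[Theorem~1.1]{FFP25} then proved that a factor $\T(\hat V,f)$ with $\hat V\subset\cU$ has infinite dimension if and only if grand orbits in $\hat V$ are discrete. Their theorem does not say which infinite-dimensional spaces appear. It also leaves aside $\hat J(f)\cap\cU$, which may be all of $\cU$. So the following remains.

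\begin{question}
Which spaces occur as $\T(U,f)$, for a wandering domain $U$ of an entire function $f$?
\end{question}

We give a complete answer. Call a pair $(X,E)$ \emph{admissible} if $E$ is a relatively closed subset of $X$, and either $X=\D$, or $X=\C$ and $E$ is unbounded. For such a pair let
\begin{equation}\label{eq:TXE}
\T(X,E):=M_1(E)\times\prod\nolimits^*_{\Omega}\T(\Omega).
\end{equation}
Here $M_1(E)$ is the open unit ball of $L^\infty(E)$, the domain $\Omega$ runs over the components of $X\setminus E$, $\T(\Omega)$ is the classical Teichm\"uller space, and $\prod^*$ is the restricted product. For $X=\C$ this is, by Lieb's theorem, the Teichm\"uller space of the closed set $E\cup\{\infty\}$; see \cite{DFM26}.

\begin{thm}[Classification of Teichm\"uller spaces]\label{thm:main}
For a space $\mathcal X$ the following are equivalent.
\begin{enumerate}[label={\normalfont(\roman*)}]
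\item $\mathcal X\simeq\T(U,f)$ for some wandering domain $U$ of some entire function $f$.
\item $\mathcal X$ is isomorphic to a restricted product of countably many factors (possibly finitely many, or none), each of which is $\D$ or a space $\T(X,E)$ with $(X,E)$ admissible.
\item $\mathcal X\simeq\T(U,f)=\T(\C,f)$ for some entire function $f$ with a simply connected wandering domain $U$ such that $\C\setminus\cU$ has zero area.
\end{enumerate}
\end{thm}

The admissible pairs have a dynamical meaning. An \emph{injectivity domain} is a domain in $\cU$ on which every iterate of $f$ is injective. The \emph{discrete locus} $\cD\subset\cU$ is the set of points whose orbit enters an injectivity domain. Its definition makes no reference to singular values. Let $\pi\colon\cD\to\cD/f$ be the projection to the space of grand orbits.

\begin{thm}[The quotient of the discrete locus]\label{thm:quotient}
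\leavevmode
\begin{enumerate}[label={\normalfont(\alph*)}]
\item Let $U$ be a wandering domain of an entire function $f$. Then $\cD/f$ is a countable disjoint union of Riemann surfaces. For each of these surfaces $X$, the pair $\bigl(X,\,X\cap\pi(\hat J(f)\cap\cD)\bigr)$ is conformally isomorphic to an admissible pair.
\item Every countable family of admissible pairs is, up to conformal isomorphism, the family obtained in this way from a simply connected wandering domain of an entire function.
\end{enumerate}
\end{thm}

For a simply connected $U$ with an orbit along which the hyperbolic derivative of $f$ is bounded away from zero, the quotient was identified with $\D$ or $\C$ in \cite[Theorem~1.3]{FFP25}, where the marked set was shown to be infinite in the second case. Part (a) needs no hypothesis and improves ``infinite'' to ``unbounded''. Part (b) shows that no other restriction exists. Two consequences strengthen \cite[Theorem~1.1]{FFP25} in different directions.

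\begin{cor}[Quotient surfaces]\label{cor:surfaces}
A Riemann surface is isomorphic to $\hat V/f$, for some entire function $f$ and some grand orbit $\hat V\subset\cU$ of components of $\hat F(f)$ with discrete grand orbit relation, if and only if it is isomorphic to a domain in $\hat\C$ with infinite complement.
\end{cor}

\begin{cor}[Dimension]\label{cor:dim}
Let $U$ be a wandering domain of an entire function $f$. If uncountably many points of $\cU$ are isolated in their grand orbits, then $\T(U,f)$ is infinite-dimensional. If $\T(U,f)$ is finite-dimensional, then it is a polydisc $\D^k$, and every $k\geq0$ occurs.
\end{cor}

A component of $\hat F(f)$ in $\cU$ always supports an infinite-dimensional space of invariant Beltrami differentials, even when its Teichm\"uller space is a point. Our last result shows that a wandering domain need not support any, so the first step of Sullivan's argument can fail completely.

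\begin{thm}[Invariant line fields]\label{thm:lines}
For each integer $k\geq0$ there is an entire function $f$ with a wandering domain such that $\hat J(f)=\C$ and the space of $f$-invariant Beltrami differentials on $\C$ has dimension exactly $k$. For $k=0$, every quasiconformal conjugacy from $f$ to an entire function is affine.
\end{thm}

All our examples come from one realisation result, Theorem~\ref{thm:towers}. The use of approximation theory to build wandering domains goes back to Eremenko and Lyubich \cite{EL87}. Sequences of finite Blaschke products were realised in wandering domains in \cite[Theorem~D]{EFGP24} under a uniform hyperbolicity assumption, and in general by Evdoridou, Mart\'i-Pete and Rempe \cite{EMR26}. From the latter paper we take the way of turning an approximate model into an exact conjugacy. Those statements do not prescribe $\hat J(f)$, on which the Teichm\"uller space depends. What we add is control of every singular orbit and of almost every orbit in the plane.

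\begin{remark}
We treat entire functions only. We also do not determine which of the spaces in Theorem~\ref{thm:main} occur for multiply connected wandering domains, or for functions with bounded singular set.
\end{remark}

\begin{structure}
Section~\ref{sec:prelim} collects the background. Section~\ref{sec:discrete} proves Theorem~\ref{thm:quotient}(a) and derives the product formula for $\T(U,f)$. The realisation theorem occupies Section~\ref{sec:towers}. In Section~\ref{sec:class} we complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:quotient} and of the corollaries, and in Section~\ref{sec:lines} we prove Theorem~\ref{thm:lines}.
\end{structure}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We write $\D_r(a)$ for the open disc with centre $a$ and radius $r$, and abbreviate $\D_r=\D_r(0)$ and $\D=\D_1$. The set of critical values of $g$ is $\CV(g)$. For a finite Blaschke product, only critical points in $\D$ are counted. A holomorphic function $p$ \emph{agrees} with a non-constant holomorphic function $h$ at $z$ if $p-h$ vanishes at $z$ to order greater than the local degree of $h$. The two functions then have the same value and local degree at $z$. Agreement is transitive and passes to locally uniform limits of $p$.

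\subsection{The Teichm\"uller space of a wandering domain}\label{ssec:teich}
The space $\T(\C,f)$ consists of the $f$-invariant complex structures of bounded dilatation, modulo quasiconformal isotopies commuting with $f$; see \cite{MS98,FH09}. For a completely invariant measurable set $A$, let $M(A,f)$ be the Banach space of bounded $f$-invariant Beltrami differentials supported on $A$, and let $M_1(A,f)$ be its open unit ball. Each space below has a base point and a Teichm\"uller metric, and $\simeq$ denotes a biholomorphic isometry. The \emph{restricted product} $\prod^*$ consists of the tuples at bounded distance from the base points, with the supremum metric. The empty product is a point.

\begin{thm}[{\cite[Theorem~6.1]{MS98}, \cite[Theorems~3.3 and~3.4]{FH09}}]\label{thm:MS}
For a transcendental entire function $f$,
\[
\T(\C,f)\simeq M_1(\hat J(f),f)\times\prod\nolimits^*_{\hat V}\T(\hat V,f),
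\]
where $\hat V$ runs over the grand orbits of components of $\hat F(f)$. If grand orbits in $\hat V$ are discrete, then $\T(\hat V,f)\simeq\T(\hat V/f)$. If they are not, then $\T(\hat V,f)\simeq\D$ when the components of $\hat V$ are annuli of finite modulus, and $\T(\hat V,f)$ is a point otherwise.
\end{thm}

In the annulus case the metric on $\D$ is the hyperbolic one, whatever the modulus. Indeed, in logarithmic coordinates an invariant complex structure is a function of $\log|z|$ with values in the upper half-plane. Its Teichm\"uller class is the mean of this function, and hyperbolic discs are convex.

For a wandering domain $U$ we define
\begin{equation}\label{eq:TU}
\T(U,f):=M_1(\hat J(f)\cap\cU,f)\times\prod\nolimits^*_{\hat V\subset\cU}\T(\hat V,f).
\end{equation}
By \cite[Theorem~A]{EFGP24}, three conditions on $\hat V\subset\cU$ are equivalent: grand orbits in $\hat V$ are discrete; every point of $\hat V$ has a neighbourhood that meets each grand orbit at most once; and $\hat V$ contains a simply connected injectivity domain. Hence
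\begin{equation}\label{eq:dich}
\hat V\subset\cD\ \text{ if grand orbits in $\hat V$ are discrete, and }\ \hat V\cap\cD=\emptyset\ \text{ otherwise.}
\end{equation}

\begin{lemma}\label{lem:infdim}
If $(X,E)$ is admissible, then $\T(X,E)$ is infinite-dimensional.
\end{lemma}
\begin{proof}
If $E=X$, then $M_1(E)$ is infinite-dimensional. Otherwise $X\setminus E$ has a component $\Omega$, and $\hat\C\setminus\Omega$ is infinite. A conformal embedding of a finitely punctured compact surface in $\hat\C$ extends across the punctures, so its image has finite complement. Thus $\Omega$ is not such a surface, and $\T(\Omega)$ is infinite-dimensional \cite[Proposition~7.1.1]{Hub06}.
\end{proof}

\begin{lemma}\label{lem:Linfty}
For every completely invariant measurable set $A$, the ball $M_1(A,f)$ is isomorphic to a restricted product of countably many copies of $\D$ and at most one copy of $\T(\C,\C)$.
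\end{lemma}
\begin{proof}
By taking countable unions, we find an invariant set $A_0\subset A$ of maximal spherical area that carries some $\mu_0\in M(A,f)$ with $|\mu_0|=1$ on $A_0$. Every element of $M(A,f)$ equals $u\mu_0$ for a unique bounded invariant function $u$ on $A_0$. So $M(A,f)$ is isometric to the space $L^\infty$ of the measure algebra of invariant subsets of $A_0$. This algebra is separable and has countably many atoms. Its non-atomic part is trivial or, after normalisation, isomorphic to the Lebesgue algebra \cite[\S41]{Hal50}. Each atom contributes a factor $\D$, and a non-trivial non-atomic part contributes $M_1(\C)=\T(\C,\C)$.
\end{proof}

\subsection{Classical approximation theorems}
Let $K\subset\C$ be compact with connected complement. We use three results.
\begin{itemize}
\item \emph{Runge's theorem with interpolation} (see \cite[Theorem~2.1]{EMR26}). A function holomorphic near $K$ is a uniform limit on $K$ of polynomials that match it to any given order on any given finite subset of $K$.
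\item \emph{Hilbert's lemniscate theorem} \cite[Theorem~5.5.8]{Ran95}. For each open neighbourhood $N$ of $K$ there is a polynomial $L$ with $|L|>\max_K|L|$ outside $N$.
\item \emph{Carath\'eodory's theorem} \cite[Theorem~I.2.1]{Gar81}. Each holomorphic self-map of $\D$ is a locally uniform limit of finite Blaschke products.
\end{itemize}

\section{The discrete locus: Proof of Theorem \ref{thm:quotient}(a)}\label{sec:discrete}

Fix a wandering domain $U$ of an entire function $f$. The image of an injectivity domain is again one, so $\cD$ is open and completely invariant. If $z,w$ lie in one component of $\cU$ and $f^k(z)=f^l(w)$, then $k=l$, because $U$ is wandering. Hence an injectivity domain meets each grand orbit at most once. It follows that each point of $\cD$ has a neighbourhood meeting every grand orbit in a finite set.

The quotient $\cD/f$ is a direct limit, as in \cite{Sul85} and \cite[Section~3]{FFP25}. Here, however, $f$ need not act as a covering.

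\begin{lemma}\label{lem:manifold}
The quotient $\cD/f$ is a one-dimensional complex manifold with countably many components. The map $\pi$ is holomorphic and embeds every injectivity domain.
\end{lemma}
\begin{proof}
Since $f$ is open, so is $\pi$. Thus the quotient is second countable, and $\pi$ maps each injectivity domain homeomorphically onto an open set. These maps give an atlas whose transition functions are locally of the form $(f^l)^{-1}\circ f^k$.

It remains to check the Hausdorff property. Let $z,z'$ be the centres of round injectivity domains $W,W'$, and suppose that $z_j\to z$, $z_j'\to z'$ and $f^{k_j}(z_j)=f^{l_j}(z_j')$. After passing to a subsequence and possibly exchanging $z$ and $z'$, we have $|(f^{k_j})'(z)|\geq|(f^{l_j})'(z')|$. Koebe's distortion theorem gives
\[
|f^{k_j}(z)-f^{l_j}(z')|=o\bigl(|(f^{k_j})'(z)|\bigr).
\]
By the one-quarter theorem, $f^{l_j}(z')=f^{k_j}(w_j)$ for points $w_j\to z$. As $W$ meets $\GO(z')$ at most once, $w_j=z$ for large $j$. Hence $\pi(z)=\pi(z')$.
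\end{proof}

By a \emph{section} we mean a holomorphic right inverse of $\pi$ on an open set. If $\sigma$ is a section, so is $f^k\circ\sigma$. In particular, every iterate of $f$ is injective on the image of $\sigma$.

\begin{lemma}\label{lem:sections}
Let $L\subset\cD/f$ be compact.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item If $\sigma,\sigma'$ are sections near $L$ with values in the same $U_n$, then $f^k\circ\sigma=f^k\circ\sigma'$ near $L$ for all large $k$.
\item For all large $n$ there is a section near $L$ with values in $U_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $x\in L$ there is $k$ with $f^k(\sigma(x))=f^k(\sigma'(x))$. This point lies in an injectivity domain, so the two sections coincide near $x$. The same holds for all larger $k$, and compactness gives one $k$ for all of $L$.

(b) Cover $L$ by finitely many open sets $N_j$ with compact closures, each with a section $\sigma_j$ defined near $\overline{N_j}$. After composing with iterates of $f$, we may assume that all $\sigma_j$ take values in one $U_n$. By (a), for large $k$ the sections $f^k\circ\sigma_j$ coincide on the overlaps.
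\end{proof}

\subsection{Proof of Theorem \ref{thm:quotient}(a)}
Let $X$ be a component of $\cD/f$ and put $E=X\cap\pi(\hat J(f)\cap\cD)$. This set is closed in $X$, since $\hat J(f)$ is closed and completely invariant.

Let $\gamma\subset X$ be a Jordan curve, let $\sigma$ be a section near $\gamma$ with values in $U_n$, and let $W$ be the bounded component of $\C\setminus\sigma(\gamma)$. Each $f^k$ is entire and injective on $\partial W$. By the argument principle it is injective on $W$. If $W$ met $J(f)$, then by the blowing-up property of the Julia set some $f^k(W)$ would contain two distinct points with the same image under $f$, which is impossible. So $W\subset U_n$ is an injectivity domain, and $\gamma$ is contractible in $X$. Therefore $X$ is simply connected. It is not compact, since a section over $X$ would be a non-constant holomorphic function. Thus we may identify $X$ with $\D$ or $\C$.

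Suppose that $X=\C$ and $E\subset\D_R$. Take a section $\sigma$ near $\overline{\D_{2R}}$ with values in some $U_n$, and let $R'>2R$. Lemma~\ref{lem:sections} gives a section $\sigma'$ on $\D_{R'}$ and an integer $k$ with $\sigma'=f^k\circ\sigma$ on $\D_{2R}$. The map $\sigma'$ sends $\{R<|w|<R'\}$ into $\hat F(f)$, and $f^k\colon\hat F(f)\to\hat F(f)$ is a covering. The lift $\sigma$ of $\sigma'$ therefore extends from $\{R<|w|<2R\}$ to $\{R<|w|<R'\}$. Since $R'$ is arbitrary, $\sigma$ extends to an injective entire function with values in $F(f)$. Such a function is affine, hence onto, contradicting $J(f)\neq\emptyset$. So $(X,E)$ is admissible.\qed

\subsection{The product formula}

\begin{prop}\label{prop:product}
Let $(X_i,E_i)$ be the pairs of Theorem~\ref{thm:quotient}(a). The surfaces $\hat V/f$, for $\hat V\subset\cU$ with discrete grand orbits, are exactly the components of the sets $X_i\setminus E_i$. Moreover,
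\[
\T(U,f)\simeq\prod\nolimits^*_i\T(X_i,E_i)\times\prod\nolimits^*_{\mathcal A}\D\times M_1\bigl((\hat J(f)\cap\cU)\setminus\cD,f\bigr),
\]
where $\mathcal A$ is the set of those $\hat V\subset\cU\setminus\cD$ whose components are annuli of finite modulus.
\end{prop}
\begin{proof}
By \eqref{eq:dich}, the sets $\hat V/f=\pi(\hat V)$ in question partition $\bigcup_i(X_i\setminus E_i)$. They are open and connected, so they are its components. The map $\pi$ is locally conformal outside a countable set, and its fibres are grand orbits. Pull-back by $\pi$ therefore identifies $\prod_i^*M_1(E_i)$ with $M_1(\hat J(f)\cap\cD,f)$. Now apply Theorem~\ref{thm:MS} and regroup the factors of \eqref{eq:TU} according to \eqref{eq:TXE}.
\end{proof}

\begin{prop}\label{prop:isolated}
If uncountably many points of $\cU$ are isolated in their grand orbits, then $\cD\neq\emptyset$.
\end{prop}
\begin{proof}
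For some $r>0$, uncountably many points $z$ satisfy $\D_{2r}(z)\subset\cU$ and $\D_{2r}(z)\cap\GO(z)=\{z\}$. Choose two of them with $0<|z_0-z_1|<r$. In $N=\D_r(z_0)$, the functions
\[
h_n=\frac{f^n-f^n(z_0)}{f^n(z_1)-f^n(z_0)}
\]
take the value $0$ only at $z_0$ and the value $1$ only at $z_1$. By Montel's theorem they form a normal family in $N\setminus\{z_0,z_1\}$. No subsequence tends to $\infty$ there, because Rouch\'e's theorem would then give solutions of $h_n=1$ near $z_0$. By the maximum principle, a subsequence converges in all of $N$ to a function $h$ with $h(z_0)=0$ and $h(z_1)=1$. On a small disc about a point where $h'\neq0$, infinitely many $h_n$ are injective. Hence every $f^n$ is injective on that disc.
\end{proof}

\section{Realisation with control of the singular orbits}\label{sec:towers}

\begin{defi}
A \emph{tower} is a sequence $(g_n)$ of non-constant finite Blaschke products. We write $G_n^m=g_{m-1}\circ\dots\circ g_n$. A \emph{marking} of the tower is a sequence of finite sets $\Sigma_n\subset\D$ with $g_n(\Sigma_n)\cup\CV(g_n)\subset\Sigma_{n+1}$. We denote by $\hat\Sigma_n$ the closure in $\D$ of $\bigcup_{m\geq n}(G_n^m)^{-1}(\Sigma_m)$.
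\end{defi}

\begin{thm}[Realisation of marked towers]\label{thm:towers}
For each $i\geq0$ let $(g_n^i,\Sigma_n^i)_{n\geq i}$ be a marked tower. Assume that $\Sigma_0^0=\{0\}$ and that $g_n^0(0)=0$ for all $n$. Then there exist a transcendental entire function $f$, a simply connected wandering domain $U$, and conformal maps $\psi_n^i\colon\D\to B_n^i\subset U_n$ with pairwise disjoint images, such that:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $f\circ\psi_n^i=\psi_{n+1}^i\circ g_n^i$;
\item $\hat J(f)\cap B_n^i=\psi_n^i(\hat\Sigma_n^i)$ and $\partial B_n^i\subset\hat J(f)$;
\item the set $\cB=\bigcup_{i,k,n}f^{-k}(B_n^i)$ has full measure in $\C$ and contains $\hat F(f)$ and $\cD$.
\end{enumerate}
\end{thm}

\subsection{Complex analytic tools: approximation and lifting}
Bishop and Lazebnik \cite{BL23} used quasiconformal folding to keep the critical values of a Runge approximant near the filled image of the compact set. We need to keep them \emph{out of} the interior of that image, and an elementary argument suffices for this. Powers of lemniscate polynomials are used to shape Julia sets in \cite{LY19}, and the theorems of Runge and Hilbert are combined for another problem on critical values in \cite{JN26}.

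\begin{lemma}[Runge approximation with control of critical values]\label{lem:runge}
Let $K$ be a finite union of pairwise disjoint closed discs, and let $h$ be holomorphic near $K$ and non-constant on each disc. Let $Z\subset K$ be finite and let $\eps,C>0$. Then there is a polynomial $p$ such that:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $|p-h|<\eps$ on $K$, and $p$ agrees with $h$ on $Z$ and at the critical points of $h$ in $K$;
\item $|p(z)|>C+2|z|$ whenever $\dist(z,K)\geq\eps$;
\item each critical value of $p$ lies in $\CV(h|_K)$, or is within $\eps$ of $h(\partial K)$, or has modulus greater than $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add the critical points of $h|_K$ to $Z$. Let $K'$ be obtained by increasing the radii of the discs by less than $\eps$. We take the increase so small that the discs stay disjoint, $h$ is holomorphic near $K'$ and has no critical points in $K'\setminus K$, and $h(K'\setminus K)$ lies within $\eps/2$ of $h(\partial K)$. Choose a polynomial $q$ that agrees with $h$ on $Z$ and satisfies $|q-h|<\eps/2$ on $K'$. By Rouch\'e's theorem, if $q$ is close enough to $h$ near $K'$, then its critical points in $K'$ are exactly those of $h$.

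Hilbert's theorem gives a polynomial $L$ with $|L|<1$ on $K$ and $\inf|L|>1$ outside $\inte K'$. Multiplying $L$ by a constant close to $1$, we may assume that $L'\neq0$ on $\{|L|=1\}$. Let $\Pi$ be a polynomial with zero set $Z$, whose zeros have orders greater than the local degrees of $h$. Put
\[
p_N=q+\Pi L^N.
\]
For large $N$, property (a) holds, and the inequality in (b) holds outside $\inte K'$.

Suppose that (c) fails along a subsequence, at critical points $z_N$ of $p_N$. Then $|p_N(z_N)|\leq C$, so $z_N\in K'$. We may assume that $z_N\to z^*$, and necessarily $|L(z^*)|\leq1$.

If $|L(z^*)|<1$, then $p_N\to q$ near $z^*$. So $z^*$ is a critical point of $q$ and lies in $Z$. Since $p_N'$ and $q'$ vanish at $z^*$ to the same order, Hurwitz's theorem gives $z_N=z^*$ for large $N$. Then $p_N(z_N)\in\CV(h|_K)$, a contradiction.

If $|L(z^*)|=1$, then $z^*\in K'\setminus K$ and $\Pi(z^*)L'(z^*)\neq0$. The equation $p_N'(z_N)=0$ reads
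\[
\Pi L^N=-\frac{q'}{\Pi'/\Pi+NL'/L}\qquad\text{at }z_N,
\]
and the right-hand side tends to zero. So $p_N(z_N)\to q(z^*)$, which is at distance less than $\eps$ from $h(\partial K)$. This is again a contradiction.
\end{proof}

The next lemma is a variant of \cite[Lemma~3.1]{EMR26}.

\begin{lemma}[Lifting]\label{lem:lift}
Let $g$ be a non-constant finite Blaschke product, holomorphic near $\overline{\D_{1+t}}$, and let $\Sigma\subset\D$ be finite. There is $\delta>0$ with the following property. Let $\tilde g$ be holomorphic on $\D_{1+t}$, with $|\tilde g-g|\leq\delta$, and let it agree with $g$ on $\Sigma$ and at the critical points of $g$ in $\D$. Let $\chi\colon\D\to\C$ be univalent, with $|\chi-\id|\leq\delta$, and let it fix each point of $g(\Sigma)\cup\CV(g)$. Then there is a univalent map $\psi\colon\D\to\C$ that fixes each point of $\Sigma$ and satisfies
\[
|\psi-\id|<t,\qquad \tilde g\circ\psi=\chi\circ g.
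\]
\end{lemma}
\begin{proof}
Choose $r>0$ so that the discs $\D_{3r}(c)$ about the critical points $c\in\D$ are disjoint, lie in $\D$, and contain no point of $\Sigma\setminus\{c\}$. We also require that $g=g(c)+u_c^{d_c}$ on each of them, with $u_c$ univalent. The compact set $A=\overline\D\setminus\bigcup_c\D_r(c)$ contains no critical point of $g$. So there is $s<\min(t,r)/2$ such that $g$ is injective on $\D_{2s}(z)$ for every $z\in A$.

Let $\delta$ be small. For $z\in A\cap\D$, Rouch\'e's theorem gives a unique solution $w=\psi(z)\in\D_s(z)$ of $\tilde g(w)=\chi(g(z))$. It is holomorphic in $z$, and it equals $z$ when $z\in\Sigma$.

On $\D_{3r}(c)$, the functions $\tilde g-g(c)$ and $\chi\circ g-g(c)$ are close to $u_c^{d_c}$ and vanish at $c$ to order $d_c$. On a slightly smaller disc they are therefore the $d_c$-th powers of univalent functions $\tilde u$ and $v$ close to $u_c$. Put $\psi=\tilde u^{-1}\circ v$ on $\D_{2r}(c)$. This map is univalent, fixes $c$, and is within $s$ of the identity. By uniqueness, the two definitions match on the overlap.

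If $\psi(z)=\psi(z')$, then $g(z)=g(z')$ and $|z-z'|<2s$. If either point lies in $A$, this forces $z=z'$. Otherwise both lie in one disc $\D_r(c)$, where $\psi$ is injective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:towers}: the construction}
We obtain $f$ as a limit of polynomials $P_n$. Together with $P_n$ we choose positive numbers $R_n$, $c_n$, $\rho_n\geq5n+3$, $t_n<1/4$ and $\eps_n<1$, and we write
\begin{gather*}
\Delta_n=\overline{\D_{R_n}},\qquad D_n=\overline{\D_{\rho_n}(c_n)},\\
T_n(r)=\bigcup_{i\leq n}\D_r(c_n+5i),\qquad\Lambda_n=\bigcup_{i\leq n}(c_n+5i+\Sigma_n^i).
\end{gather*}
Later stages will change $P_n$ only slightly on $\Delta_n$. The disc $D_n$ will lie in $U_n$, and the $i$-th disc of $T_n(1)$ will be close to $B_n^i$. The \emph{exit point} of $z$ at stage $n$ is the first point of the sequence $z,P_n(z),P_n^2(z),\dots$ outside $\Delta_n$, if there is one. The induction hypotheses are the following.

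\begin{enumerate}[label=(I\arabic*)]
\item $c_n>(n+2)(R_n+\rho_n)$, and $|P_n(z)|>2c_n+2|z|$ for $|z|\geq R_n$.
\item Each point of $\Lambda_n$ is a critical value of $P_n$. Every critical value of $P_n$ has an exit point, and the set $Y_n$ of these exit points satisfies $Y_n\cap\overline{T_n(1)}=\Lambda_n$.
\end{enumerate}

These imply that all critical points of $P_n$ escape to infinity. Its filled Julia set is therefore a hyperbolic Cantor set and has zero area \cite[III.4 and V.2]{CG93}. So almost every point has an exit point. Let $\nu_n$ be the image of normalised spherical area under the exit map. It is an absolutely continuous probability measure. Let $Z_n$ be the finite set of points of $\Delta_n$ that lie on the orbits of the critical points of $P_n$, the critical points included. The last hypothesis holds for every sufficiently small $t_n$.

\begin{enumerate}[label=(I\arabic*),start=3]
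\item For $i\leq n$, the map $g_n^i$ is holomorphic near $\overline{\D_{1+t_n}}$. On this disc $|g_n^i|<2$, and all critical points lie in $\D$. Moreover $Y_n\cap\overline{T_n(1+t_n)}=\Lambda_n$, and the set $A_n=\overline{T_n(1+t_n)}\setminus T_n(1-t_n)$ satisfies $\nu_n(A_n)<2^{-n-1}$.
\end{enumerate}

We start with $P_0(z)=10+100z^2$, $R_0=1$, $\rho_0=3$, $c_0=10$, $\eps_0=1/2$ and a small $t_0$. Suppose that stage $n$ is complete. Let $\delta_n$ be the least of the constants given by Lemma~\ref{lem:lift} for $(g_n^i,\Sigma_n^i,t_n)$, $i\leq n$. Put
\[
T=\bigcup_{i\leq n+1}\D_1(5i),\qquad\Lambda=\bigcup_{i\leq n+1}(5i+\Sigma_{n+1}^i).
\]

\smallskip\noindent\emph{Step 1: the model.}
Let $O$ be the complement of the closed set
\[
\Delta_n\cup\partial D_n\cup P_n(\partial\Delta_n)\cup Y_n\cup\overline{T_n(1+t_n)}.
\]
We choose finitely many pairwise disjoint closed discs in $O$, of two kinds. For each $w\in\Lambda$ we take one very small \emph{marking disc} in $D_n$. We then take \emph{capture discs}, so that every disc of radius $3t_n$ centred on $A_n$ contains one of them. By Vitali's covering theorem we can also arrange that the capture discs cover $O$ up to a set of $\nu_n$-measure less than $2^{-n-1}$. Fix $s\in(1,2)$ so close to $1$ that this remains true for their \emph{cores}, the concentric open discs whose radii are smaller by the factor $s$.

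Let $K_1$ be the union of all these discs with $\overline{T_n(1+t_n)}$. Define $h$ near $K_1$ by
\[
h(z)=\begin{cases}
5i+g_n^i(z-c_n-5i)&\text{on }\overline{\D_{1+t_n}(c_n+5i)},\\
s(z-a)/r&\text{on a capture disc }\overline{\D_r(a)},\\
w+10(n+2)(z-a)^2/r^2&\text{on the marking disc }\overline{\D_r(a)}\text{ of }w.
\end{cases}
\]
Then $\CV(h|_{K_1})=\Lambda$, $h(\Lambda_n)\subset\Lambda$, and $h(\partial K_1)\cap\overline T=\emptyset$.

Let $W$ be the union of $T_n(1-t_n)$ and the cores, so that $h(W)\subset T$ and $\nu_n(W)>1-2^{-n}$. Choose a compact set $Q_n$ of normalised spherical area greater than $1-2^{-n}$, all of whose points have $P_n$-orbits that stay in $\inte\Delta_n$ until they land in $W$. The exit points of $Q_n$ form a compact subset of $W$.

\smallskip\noindent\emph{Step 2: the inner polynomial.}
Apply Lemma~\ref{lem:runge} to $h$ on $K_1$, with $Z=\Lambda_n$, $C=5n+7$ and a small $\eps$. The resulting polynomial $p$ satisfies $|p-h|<\delta_n/2$ on $K_1$. It maps the exit points of $Q_n$ into $T$ and has a zero in the interior of each capture disc. Furthermore,
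\begin{equation}\label{eq:p}
\CV(p)\cap\overline T=\Lambda,\qquad p(\Lambda_n)\subset\Lambda,\qquad p\bigl(\partial K_1\cup\partial D_n\cup(Y_n\setminus\Lambda_n)\bigr)\cap\overline T=\emptyset.
\end{equation}
For the last assertion we use that $\partial D_n$ and $Y_n\setminus\Lambda_n$ are disjoint from $K_1$.

\smallskip\noindent\emph{Step 3: the polynomial $P_{n+1}$.}
Let $K_2$ be the union of $\Delta_n$, $D_n$ and the capture discs outside $D_n$. Choose the next three constants, in this order, so that
\begin{gather*}
\rho_{n+1}>5n+8+\max_{K_2}|p|,\qquad K_2\cup P_n(\Delta_n)\cup Y_n\subset\D_{R_{n+1}-1},\\
c_{n+1}>(n+3)(R_{n+1}+\rho_{n+1}).
\end{gather*}
Apply Lemma~\ref{lem:runge} to the function equal to $P_n$ on $\Delta_n$ and to $c_{n+1}+p$ on $K_2\setminus\Delta_n$. Take $Z=Z_n\cup\Lambda_n$, $C=2c_{n+1}$ and a small $\eps<\eps_n/2$, and call the result $P_{n+1}$. This second approximation is what keeps the whole of $D_n$ in one Fatou component.

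Property (I1) holds at stage $n+1$. Each point of $\Lambda_{n+1}=c_{n+1}+\Lambda$ is a critical value of $P_{n+1}$, because of the marking discs. To finish the proof of (I2), let $v\in\CV(P_{n+1})$. By Lemma~\ref{lem:runge}(c) there are four cases.
\begin{enumerate}[label=(\arabic*)]
\item $v\in\CV(P_n|_{\Delta_n})$. Since $P_{n+1}=P_n$ on $Z_n$, the orbit of $v$ is unchanged until it reaches a point $y\in Y_n\subset\Delta_{n+1}$. If $y\in\Lambda_n$, then $P_{n+1}(y)\in\Lambda_{n+1}$. If $y\in D_n\setminus\Lambda_n$, then $P_{n+1}(y)\in D_{n+1}\setminus\overline{T_{n+1}(1)}$ by \eqref{eq:p}. Otherwise $y\notin K_2$, and $|P_{n+1}(y)|>2c_{n+1}$.
\item $v$ is a critical value of $c_{n+1}+p$ on $K_2\setminus\Delta_n$, or is close to the image of the boundary of this set. Then $v\in D_{n+1}$ is its own exit point. By \eqref{eq:p}, it lies in $\Lambda_{n+1}$ or outside $\overline{T_{n+1}(1)}$.
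\item $v$ is close to $P_n(\partial\Delta_n)$. This curve is disjoint from $K_2$, by (I1) and the choice of $O$. So $v\in\Delta_{n+1}\setminus K_2$ and $|P_{n+1}(v)|>2c_{n+1}$.
\item $|v|>2c_{n+1}$.
\end{enumerate}
Since $\overline{T_{n+1}(1)}\subset D_{n+1}\subset\D_{2c_{n+1}}\setminus\Delta_{n+1}$, this proves (I2). Only in the first case can $v$ lie in $\Delta_n$. Hence
\begin{equation}\label{eq:CV}
\CV(P_{n+1})\cap\Delta_n\subset\CV(P_n).
\end{equation}
Note also that $Z_{n+1}$ contains $Z_n$, $\Lambda_n$, and the critical points of $h$.

\smallskip\noindent\emph{Step 4: the constants.}
If $\eps$ was small enough in Step 3, we can choose $t_{n+1}\leq\delta_n$ satisfying (I3), and $\eps_{n+1}\leq\eps_n/2$, so that every entire function $f$ with $|f-P_{n+1}|\leq\eps_{n+1}$ on $\Delta_{n+1}$ has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $f(D_n)\subset\inte D_{n+1}$ and $f(\D_{\rho_n+1}(c_n))\supset\Delta_{n+1}$.
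\item $|f-c_{n+1}-h|<\delta_n$ on $T_n(1+t_n)$.
\item $f$ takes the value $c_{n+1}$ in each capture disc chosen in Step 1.
\item The orbit under $f$ of each point of $Q_n$ meets $T_{n+1}(1-t_{n+1})$.
\item $f^k(\D_{1/(n+1)}(z))\supset\D_{3t_{n+1}}(f^k(z))$ whenever $1\leq k\leq n+1$ and $z,\dots,f^{k-1}(z)$ lie in $D_0\cup\dots\cup D_n$.
\end{enumerate}
Indeed, $P_{n+1}$ satisfies (P1)--(P4) for small $t_{n+1}$, and these conditions persist under small perturbations, by compactness and Rouch\'e's theorem. For the second part of (P1), take a circle about $c_n$ that is slightly larger than $\partial D_n$ and disjoint from $K_2$. On it $|P_{n+1}|>2c_{n+1}$, while $P_{n+1}(c_n)=c_{n+1}$. So the image of its interior covers $\D_{2c_{n+1}}$.

For (P5), Rouch\'e's theorem and compactness show that for each $r\in(0,1]$ there is $r'>0$ with $f(\D_r(z))\supset\D_{r'}(f(z))$, for all $|z|\leq R_{n+1}-1$ and all $f$ close enough to $P_{n+1}$. Apply this $n+1$ times. The induction is complete.

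\subsection{Proof of Theorem \ref{thm:towers}: properties of the limit}
The polynomials $P_n$ converge locally uniformly to an entire function $f$ with $|f-P_n|\leq\eps_n$ on $\Delta_n$. So (P1)--(P5) hold for all $n$. Also $f$ agrees with $P_n$ on $Z_n$. In particular, each point of $\Lambda_n$ is a critical value of $f$, and $f(c_n)=c_{n+1}$.

\smallskip\noindent\emph{The wandering domain.}
By (P1), $\inte D_n$ lies in a Fatou component $U_n$, and $f(U_n)\subset U_{n+1}$. Put $U=U_0$ and fix $b\in J(f)$. By (P1) again, for large $n$ there is $a_n\in J(f)$ with $|a_n-c_n|<\rho_n+1$, and (I1) gives $a_n/c_n\to1$. On $U_k$, the functions $(f^n-a_{n+k})/(b-a_{n+k})$ omit $0$ and $1$, and they tend to $0$ on $\inte D_k$. By Montel's theorem,
\[
f^n/c_{n+k}\to1\qquad\text{locally uniformly on }U_k.
\]
Since $c_{n+1}/c_n\to\infty$, the components $U_k$ are distinct. So $U$ is wandering and $f$ is transcendental. By the maximum principle, $f^n/c_n\to1$ uniformly inside any Jordan curve in $U$. Hence $U$ is simply connected.

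\smallskip\noindent\emph{The conjugacies.}
Fix $i$ and put $\tilde g_n(z)=f(z+c_n+5i)-c_{n+1}-5i$. By (P2) and the interpolation conditions, Lemma~\ref{lem:lift} applies to $g_n^i$ and $\tilde g_n$. Start with the identity at a level $m$ and lift it successively to the levels $m-1,\dots,i$. This is possible because $t_{n+1}\leq\delta_n$. Now let $m\to\infty$ along a subsequence. By the theorems of Montel and Hurwitz, we obtain univalent maps $\chi_n$ on $\D$ that fix $\Sigma_n^i$ pointwise and satisfy
\[
|\chi_n-\id|\leq t_n,\qquad \tilde g_n\circ\chi_n=\chi_{n+1}\circ g_n^i.
\]
Then $\psi_n^i=c_n+5i+\chi_n$ satisfies (a), and
\begin{equation}\label{eq:B}
\D_{1-t_n}(c_n+5i)\subset B_n^i\subset\D_{1+t_n}(c_n+5i).
\end{equation}
By (P4), $Q_n\subset\cB$ for every $n$. So $\cB$ has full measure.

\smallskip\noindent\emph{The singular orbits.}
Let $N\subset\Delta_n$ be an open disc that contains no critical value of $P_n$. By \eqref{eq:CV}, it contains no critical value of $P_k$ for $k\geq n$. Given $z\in f^{-1}(N)$ with $f'(z)\neq0$, consider for large $k$ the branch of $P_k^{-1}$ on $N$ that sends $P_k(z)$ to $z$. By Koebe's theorem, a subsequence of these branches converges to a branch of $f^{-1}$ on $N$. So $f$ maps each component of $f^{-1}(N)$ conformally onto $N$. It follows that $S(f)\cap\inte\Delta_n\subset\CV(P_n)$.

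Suppose that the orbit of $v\in S(f)$ meets $B_k^i$. For all large $m$, the first point of this orbit outside $\Delta_m$ lies in $B_m^i$. Since $v\in\CV(P_m)$ and $f=P_m$ on $Z_m$, that point belongs to $Y_m$. By (I3) and \eqref{eq:B}, it lies in $\psi_m^i(\Sigma_m^i)$. Conversely, $\psi_m^i(\Sigma_m^i)\subset\Lambda_m\subset S(f)$. As $U_n$ contains no periodic points, the first assertion of (b) follows.

\smallskip\noindent\emph{The boundaries.}
Let $z\in\partial B_k^i$. The maps $f\colon B_n^i\to B_{n+1}^i$ are proper, so $f^{n-k}(z)\in\partial B_n^i\subset A_n$ for all $n>k$. The disc $\D_{3t_n}(f^{n-k}(z))$ contains a capture disc, and hence, by (P3), a preimage of $c_{n+1}$. By (P5), $\D_{1/n}(z)$ meets $\GO(c_0)$. The point $z$ itself is not in $\GO(c_0)$, because no $A_n$ contains any $c_m$. So $z$ is an accumulation point of the grand orbit of the critical value $c_0$. Therefore $z\in\hat J(f)\setminus\cD$, which completes (b).

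Finally, let $V$ be a component of $\hat F(f)$ or of $\cD$. Since $\cB$ is dense, some $f^k(V)$ meets some $B_n^i$. It is connected and does not meet $\partial B_n^i$, so $V\subset\cB$. This completes (c).\qed

\section{The classification: Proofs of Theorems \ref{thm:main} and \ref{thm:quotient}(b)}\label{sec:class}

It remains to find a marked tower for each admissible pair. The case $X=\C$ needs care. The tower must be branched infinitely often, all its critical values must correspond to points of $E$, and $E$ may be arbitrarily sparse. We combine Landau's theorem with the classical square-root device of Koebe and Carath\'eodory.

\begin{lemma}\label{lem:tower}
For each admissible pair $(X,E)$ there are a marked tower $(g_n,\Sigma_n)_{n\geq0}$ and non-constant holomorphic maps $\varphi_n\colon\D\to X$, with $\varphi_n=\varphi_{n+1}\circ g_n$, such that:
\begin{enumerate}[label={\normalfont(\alph*)}]
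\item $\bigcup_n\varphi_n(\D)=X$;
\item for each $n$ and each compact $L\subset\D$, there is $m$ such that $G_n^m(L)$ lies in a domain on which $\varphi_m$ is injective;
\item $\hat\Sigma_n=\varphi_n^{-1}(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find $g_n$ and $\varphi_n$ satisfying (a), (b) and
\begin{equation}\label{eq:CVE}
\varphi_{n+1}(\CV(g_n))\subset E.
\end{equation}
Indeed, (a) and \eqref{eq:CVE} allow us to choose a marking with $\Sigma_n\subset\varphi_n^{-1}(E)$ for which $E'=\bigcup_n\varphi_n(\Sigma_n)$ is dense in $E$. By (b), $\bigcup_m(G_n^m)^{-1}(\Sigma_m)=\varphi_n^{-1}(E')$. Since $\varphi_n$ is open, (c) follows.

If $X=\D$, take $g_n=\varphi_n=\id$. Now let $X=\C$.

\smallskip\noindent\emph{Choice of branch values.}
For distinct non-zero $a,b$, Landau's theorem gives a constant $L(a,b)$ such that every holomorphic $\varphi\colon\D\to\C\setminus\{a,b\}$ with $\varphi(0)=0$ has $|\varphi'(0)|<L(a,b)$. After rescaling, this says that any holomorphic $\varphi\colon\D\to\C$ with $\varphi(0)=0$ and $|\varphi'(0)|\geq L(a,b)$ takes the value $a$ or $b$ at a point of modulus less than $L(a,b)/|\varphi'(0)|$.

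Since $E$ is unbounded, there are pairs $a_n\neq b_n$ in $E\setminus\{0\}$ for which $s_n=\min(|a_n|,|b_n|)$ is non-decreasing and tends to infinity. By repeating each pair often enough, we may assume that $L(a_n,b_n)\leq\ell_n:=2^n\ell_0$ for a constant $\ell_0$. The map $z\mapsto s_nz$ shows that $s_n<\ell_n$.

\smallskip\noindent\emph{Finite towers.}
Fix $m$ and put $\varphi_m^m(z)=8\ell_mz$. For $n=m-1,\dots,0$ we define Blaschke products $h_n^m$ fixing $0$, so that the maps $\varphi_n^m=\varphi_{n+1}^m\circ h_n^m$ satisfy
\[
0<|(\varphi_n^m)'(0)|\leq8\ell_n.
\]
Let $\lambda=|(\varphi_{n+1}^m)'(0)|\leq16\ell_n$. If $\lambda\leq8\ell_n$, take $h_n^m=\id$. Otherwise there is a point $x=x_n^m$ with $0<|x|<\ell_n/\lambda<1/8$ and $\varphi_{n+1}^m(x)\in\{a_n,b_n\}$. Let $h_n^m$ have degree two, fix $0$, and have critical value $x$. Then $|(h_n^m)'(0)|=2\sqrt{|x|}/(1+|x|)$, and hence
\[
0<|(\varphi_n^m)'(0)|\leq2\sqrt{\ell_n\lambda}\leq8\ell_n.
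\]
The map $\varphi_n^m\colon\D\to\D_{8\ell_m}$ is proper and has no critical value in $\D_{s_n}$. So it has an inverse branch $\sigma_n^m\colon\D_{s_n}\to\D$ fixing $0$. We have $|(\sigma_n^m)'(0)|\geq1/(8\ell_n)$, and $h_n^m\circ\sigma_n^m=\sigma_{n+1}^m$ on $\D_{s_n}$.

\smallskip\noindent\emph{The limit.}
Let $m\to\infty$ along a diagonal subsequence. For each $n$ we may assume that $\sigma_n^m$ converges to a univalent map $\sigma_n$, and that $h_n^m$ converges to a map $h_n$ which is either the identity or a Blaschke product of degree two with critical value $x_n=\lim x_n^m$. Then $h_n\circ\sigma_n=\sigma_{n+1}$ on $\D_{s_n}$. Put $H_n^k=h_{k-1}\circ\dots\circ h_n$ and
\[
W_n=\bigcup_{k\geq n}(H_n^k)^{-1}\bigl(\sigma_k(\D_{s_k})\bigr).
\]
This is an increasing union of open sets. The formula $\varphi_n=\sigma_k^{-1}\circ H_n^k$ defines a holomorphic function on $W_n$, and $\varphi_n=\varphi_{n+1}\circ h_n$.

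Let $V_n$ be the component of $W_n$ that contains $0$. By the maximum principle it is simply connected. Since $W_n=h_n^{-1}(W_{n+1})$, the map $h_n\colon V_n\to V_{n+1}$ is proper. Identifying each $V_n$ with $\D$ by a Riemann map turns these maps into a tower $(g_n)$. Properties (a) and (b) hold because $\varphi_k$ maps $\sigma_k(\D_{s_k})\subset V_k$ conformally onto $\D_{s_k}$.

To prove \eqref{eq:CVE}, suppose that $x_n\in V_{n+1}$ and let $w=\varphi_{n+1}(x_n)$. Then $H_{n+1}^k(x_n)=\sigma_k(w)$ for some $k$. By Hurwitz's theorem, there are points $w^m\to w$ with
\[
h_{k-1}^m\circ\dots\circ h_{n+1}^m(x_n^m)=\sigma_k^m(w^m).
\]
Applying $\varphi_k^m$ gives $w^m=\varphi_{n+1}^m(x_n^m)\in\{a_n,b_n\}$. Hence $w\in E$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:quotient}(b)}
In Theorem~\ref{thm:main}, (iii) trivially implies (i). Proposition~\ref{prop:product} and Lemma~\ref{lem:Linfty} show that (i) implies (ii).

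Now take a countable family of factors as in (ii). We apply Theorem~\ref{thm:towers} to the following marked towers, after shifting their indices.
\begin{itemize}
\item For each factor $\T(X,E)$, use the tower of Lemma~\ref{lem:tower}.
\item For each factor $\D$, use $g_n(z)=z^2$ with $\Sigma_n=\{0,2^{-2^n}\}$.
\item For $i=0$, and for all indices left over, use $g_n(z)=z^2$ with $\Sigma_n=\{0\}$.
\end{itemize}
Let $\cB^i=\bigcup_{k,n}f^{-k}(B_n^i)$. These sets are open, completely invariant and pairwise disjoint. Their union has full measure and contains $\hat F(f)$ and $\cD$. In particular, $\T(\C,f)=\T(U,f)$.

For a tower of the first kind, Lemma~\ref{lem:tower}(b) shows that $\cB^i\subset\cD$. It also shows that two points of $B_n^i$ lie in the same grand orbit exactly when $\varphi_n\circ(\psi_n^i)^{-1}$ takes the same value at both. These maps therefore induce a conformal isomorphism $\cB^i/f\to X$. By Theorem~\ref{thm:towers}(b) and Lemma~\ref{lem:tower}(c), it carries $\pi(\hat J(f)\cap\cB^i)$ onto $E$.

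For the other two kinds, $\cB^i\cap\cD=\emptyset$, because no open set has all the maps $z\mapsto z^{2^k}$ injective on it. This proves Theorem~\ref{thm:quotient}(b). For these towers, $\hat\Sigma_n$ consists of the origin together with one circle in the second case, and of the origin alone in the third. So $\hat J(f)\cap\cB^i$ has zero area. The set $\hat F(f)\cap\cB^i$ consists of one grand orbit of punctured discs and, in the second case only, one grand orbit of annuli of finite modulus. By Proposition~\ref{prop:product}, $\T(U,f)$ is the required product. Thus (ii) implies (iii).\qed

\subsection{Proofs of Corollaries \ref{cor:surfaces} and \ref{cor:dim}}
By Proposition~\ref{prop:product}, each surface $\hat V/f$ in Corollary~\ref{cor:surfaces} is a component of $X\setminus E$ for an admissible pair. So it is a plane domain with infinite complement. Conversely, let $\Omega\subset\hat\C$ be a domain with infinite complement. After a M\"obius transformation, $\infty$ is an accumulation point of the complement. Then $(\C,\C\setminus\Omega)$ is admissible, and Theorem~\ref{thm:quotient}(b) realises $\Omega$.

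The first assertion of Corollary~\ref{cor:dim} follows from Propositions~\ref{prop:isolated} and~\ref{prop:product} and Lemma~\ref{lem:infdim}. The second follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:infdim}.\qed

\begin{remark}
In Corollary~\ref{cor:dim}, ``uncountably many'' cannot be weakened to ``infinitely many''. If all the towers are of the third kind, then $\T(U,f)$ is a point, and yet every $\psi_n^i(0)$ is isolated in its grand orbit.
\end{remark}

\section{Invariant line fields: Proof of Theorem \ref{thm:lines}}\label{sec:lines}

Invariant line fields were constructed on Julia sets of entire functions by Eremenko and Lyubich \cite{EL87}, and for sequences of polynomials by Comerford \cite{Com11}. Here we also need to bound their number. An \emph{invariant differential} of a tower $(g_n)$ is a sequence of bounded Beltrami differentials $\mu_n$ on $\D$ with $g_n^*\mu_{n+1}=\mu_n$. It is determined by $\mu_0$.

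\begin{lemma}\label{lem:ergodic}
For $d\in\{0,1\}$ there is a tower whose invariant differentials form a space of dimension $d$.
\end{lemma}
\begin{proof}
Suppose that $G_n:=G_0^n$ has been defined, with $G_0=\id$. By Vitali's theorem, choose finitely many pairwise disjoint closed discs $C_j=\overline{\D_{r_j}(a_j)}$ with the following properties.
\begin{itemize}
\item The disc $\D_{(n+2)r_j}(a_j)$ lies in $\D\setminus\CV(G_n)$.
\item The area of $G_n^{-1}(C_j)$, and the diameter of each of its components, is less than $2^{-n}$.
\item The sets $G_n^{-1}(C_j)$ cover $\D$ up to a set of area less than $2^{-n}$.
\end{itemize}
We assign to each disc a number $\zeta_j\in\{1,\sqrt{-1}\}$. If $d=1$, all $\zeta_j$ equal $1$. If $d=0$ and $n\geq2$, we arrange that each of the two values is assigned to discs whose preimages have total area at least $1$. Let $\lambda_j(w)=\zeta_j(w-a_j)/r_j$. By the theorems of Runge and Carath\'eodory, there are $\kappa_n>0$ and a finite Blaschke product $g_n$ such that
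\begin{equation}\label{eq:gn}
\Bigl|\frac{g_n}{\kappa_n}-\lambda_j\Bigr|<\frac14\quad\text{and}\quad\Bigl|\frac{g_n'}{\kappa_n\lambda_j'}-1\Bigr|<2^{-n-2}\qquad\text{on each }C_j.
\end{equation}
This defines the tower.

By the Borel--Cantelli lemma, almost every $z\in\D$ is \emph{typical}: for all large $n$, the point $G_n(z)$ lies in one of the discs of stage $n$. Write $\zeta_n(z)$ for the number assigned to that disc, and put $\omega_n=G_n'/\overline{G_n'}$. For typical $z$, \eqref{eq:gn} gives
\begin{equation}\label{eq:omega}
\omega_{n+1}(z)/\omega_n(z)=\zeta_n(z)^2+O(2^{-n}).
\end{equation}

Let $(\mu_n)$ be invariant, and let $z$ be a typical Lebesgue point of $\mu_0$, with $G_n(z)\in C_j$. By \eqref{eq:gn}, the map $g_n/\kappa_n$ has an inverse branch from $\D_{1/2}$ into $C_j$. Compose it with the branch of $G_n^{-1}$ that sends $G_n(z)$ to $z$. This gives a univalent map $u\colon\D_{1/2}\to\D$ with $G_{n+1}(u(\xi))=\kappa_n\xi$. By Koebe's theorem and \eqref{eq:gn},
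\[
u'=(1+o(1))\,\kappa_n/G_{n+1}'(z)\qquad\text{uniformly as }n\to\infty.
\]
Moreover, the image of $u$ lies within distance $O(|u'(0)|)$ of $z$, and $u'(0)\to0$. Since $(u^*\mu_0)(\xi)=\mu_{n+1}(\kappa_n\xi)$ and $z$ is a Lebesgue point, we obtain
\[
\int_{\D_{1/2}}\bigl|\mu_{n+1}(\kappa_n\xi)-\mu_0(z)\,\omega_{n+1}(z)\bigr|\,dA(\xi)\to0.
\]
The first term in the integrand does not depend on $z$. So any two typical Lebesgue points satisfy
\begin{equation}\label{eq:twopoints}
\mu_0(z)\,\omega_n(z)-\mu_0(z')\,\omega_n(z')\to0.
\end{equation}
In particular, $|\mu_0(z)|=|\mu_0(z')|$. Given two invariant differentials, some non-trivial linear combination of them vanishes at a common typical Lebesgue point, and hence almost everywhere. So the dimension is at most one.

If $d=1$, then \eqref{eq:omega} shows that $\omega_n$ converges almost everywhere. Hence so does $\overline{(G_m^n)'}/(G_m^n)'$ as $n\to\infty$, for each $m$. The limits form an invariant differential of modulus one.

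If $d=0$ and $\mu_0\neq0$, then \eqref{eq:twopoints} shows that $\omega_n(z)/\omega_n(z')$ converges for almost every pair $(z,z')$. By \eqref{eq:omega}, almost every pair then has $\zeta_n(z)=\zeta_n(z')$ for all large $n$. But for each $n\geq2$ these numbers differ on a set of pairs of measure at least $1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lines}}
Conjugate the towers of Lemma~\ref{lem:ergodic} by sequences of automorphisms of $\D$ so that all their maps fix $0$. Mark them by $\Sigma_0=\{0\}$ and $\Sigma_{n+1}=g_n(\Sigma_n)\cup\CV(g_n)$. Apply Theorem~\ref{thm:towers}, with the tower of dimension one for $1\leq i\leq k$ and the tower of dimension zero for all other $i$.

Since $U$ is wandering, each invariant differential of the $i$-th tower extends uniquely, by pull-back, to an $f$-invariant differential on $\cB^i=\bigcup_{l,n}f^{-l}(B_n^i)$. Every element of $M(\cB^i,f)$ arises in this way. The sets $\cB^i$ are disjoint and their union has full measure. Hence $\dim M(\C,f)=k$.

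Suppose that $\hat F(f)$ had a component, necessarily in $\cU$. If its grand orbits are discrete, it contains an injectivity domain, and any Beltrami differential there extends to an invariant one. If they are not, then the dynamics on its orbit is conformally conjugate to power maps between annuli or punctured discs \cite[Theorem~1.4]{FFP25}, and every bounded differential of the form $u(|z|)\,z/\bar z$ extends to an invariant one. In both cases $M(\C,f)$ would be infinite-dimensional. So $\hat J(f)=\C$.

Finally, the Beltrami coefficient of a quasiconformal conjugacy from $f$ to an entire function is $f$-invariant. For $k=0$ it vanishes, and the conjugacy is affine.\qed

\end{document}
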